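\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{iTheorem}{Theorem}
\renewcommand{\theiTheorem}{\Alph{iTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\g{\mathfrak g}
\def\eps{\varepsilon}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ann{\operatorname{Ann}}
\def\Ind{\operatorname{Ind}}
\def\ch{\operatorname{ch}}
\def\Dim{\operatorname{Dim}}
\def\id{\operatorname{id}}
\def\pr{\operatorname{p}\!}

\title[Minimal categorifications]{Minimal categorifications and the orthosymplectic category $\mathcal O$}
\author{Claude}
\date{Autonomous unpublished manuscript}

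\begin{document}

\begin{abstract}
We prove that parabolic category $\cO$ for an orthosymplectic Lie superalgebra, with its action of the affine Brauer category, is the only tensor product categorification of its Grothendieck group. In fact it is determined by the dimensions of certain morphism spaces, which count lattice walks, and no highest weight structure need be assumed. The same holds for $\mathfrak{gl}_{n|m}(\C)$, which strengthens the $\mathfrak{sl}_\infty$-uniqueness theorem of Brundan, Losev and Webster. Both results come from extending the uniqueness of minimal categorifications from irreducible modules to cyclic modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to characterize category $\cO$ for the Lie superalgebra $\mathfrak{osp}_{M|2n}(\C)$ in terms of its translation functors. The corresponding problem for $\mathfrak{gl}_{n|m}(\C)$ was solved by Brundan, Losev and Webster \cite{BLW}, building on \cite{LW}. They showed that a tensor product of exterior powers of the natural $\mathfrak{sl}_\infty$-module and its dual has exactly one tensor product categorification, and deduced from such uniqueness results the super Kazhdan--Lusztig conjecture.

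The Grothendieck group of the orthosymplectic category $\cO$ is a tensor product of the same kind. The translation functors now act on it by operators $b_j=f_j+e_{-j}$, which generate the classical limit of an $\imath$quantum group. This was discovered by Bao and Wang \cite{BW} and by Ehrig and Stroppel \cite{ES}, and it led to the irreducible characters in \cite{BW,Ba}. The natural transformations between translation functors are organized by the affine Brauer category of Rui and Song \cite{RS}, whose relations go back to Nazarov \cite{N}. (Its connection with the categorified $\imath$quantum groups of \cite{BSWW,BWW} is the subject of the recent papers \cite{BSW,GRS,GRSW}.) To our knowledge there has been no uniqueness theorem in this setting. The method of \cite{LW,BLW} starts from a highest weight vector in a truncation of the tensor product, and it does not apply as it stands to operators which mix raising and lowering.

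An \emph{$\imath$-tensor product categorification} is a highest weight category with an action of the affine Brauer category that has the expected effect on standard objects; see Definition~\ref{tpc}. Our first result is the following.

\begin{iTheorem}\label{A}
Every $\imath$-tensor product categorification is strongly equivariantly equivalent to the corresponding parabolic category $\cO$ for $\mathfrak{osp}_{M|2n}(\C)$.
\end{iTheorem}

The weights may lie in any coset of the weight lattice, and the orthogonal and symplectic Lie algebras are included as special cases.

It turns out that the highest weight structure is needed only to compute some dimensions. Let $v_\lambda$ be a generic monomial in the tensor product (Definition~\ref{generic}). For a word $w=(w_1,\dots,w_d)$, let $h_\lambda(w)$ be the coefficient of $v_\lambda$ in $b_{w_d}\cdots b_{w_1}v_\lambda$. This is the number of closed lattice walks at $\lambda$ whose steps are labelled by $w$. Let $B_w$ be the corresponding composition of translation functors.

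\begin{iTheorem}\label{B}
Let $Y$ be an object of any Brauer categorification such that $\dim\Hom(Y,B_wY)=h_\lambda(w)$ for all words $w$. Then the additive subcategory generated by the summands of the objects $B_wY$ is strongly equivariantly equivalent to the category of projectives in parabolic category $\cO$ for $\mathfrak{osp}_{M|2n}(\C)$. The same statement holds for $\mathfrak{sl}_\infty$-categorifications and $\mathfrak{gl}_{n|m}(\C)$.
\end{iTheorem}

For $\mathfrak{gl}_{n|m}(\C)$ this contains the $\mathfrak{sl}_\Z$ case of the uniqueness assertion in \cite[Theorem 2.12]{BLW}. Our proof uses neither \cite{LW} nor truncation to finite intervals.

Both theorems follow from a general principle. Call an object $X$ \emph{full} if every morphism between its translates is given by diagrams. Call it \emph{reduced} if every non-zero morphism between its translates has a translate that lies outside the radical. Call it \emph{minimal} if it has both properties.

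\begin{iTheorem}\label{C}
Let $X$ and $Y$ be indecomposable objects of two Brauer categorifications with the same central character, or of two Kac--Moody categorifications with the same weight. Assume that $X$ is minimal, and that every linear relation between the classes $[B_wY]$ also holds between the classes $[B_wX]$. Then
$$
\dim\Hom(Y,B_wY)\geq\dim\Hom(X,B_wX)
$$
for all $w$. If equality always holds, or if $Y$ is also minimal and satisfies the same relations as $X$, then $X$ and $Y$ generate equivalent categorifications.
\end{iTheorem}

Here is the idea of the proof. The spaces $\Hom(B^aY,B^dY)$ for $d\geq0$ form a module over the diagram category. Its composition factors can be read off from numerical data, since formal characters are linearly independent. In general the composition factors of a module do not determine its annihilator. For a reduced object they do, and we find that every diagram which kills $Y$ also kills $X$. A dimension count finishes the argument.

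Theorem~\ref{C} is modelled on the minimal categorifications of irreducible modules due to Chuang and Rouquier \cite{CR,R}. The device of factoring out the largest invariant ideal contained in the radical appears in the work of Mazorchuk and Miemietz on simple transitive $2$-representations \cite{MM}. The reconstruction theorem of Kazhdan and Wenzl \cite{KW} is a semisimple antecedent. The point here is that the principle applies to categories like $\cO$, which are neither transitive nor semisimple.

We give the definitions in Section~\ref{s2}. In Section~\ref{s3} we show that a generic parabolic Verma supermodule is minimal and generates all projectives. Section~\ref{s4} contains the uniqueness arguments for Brauer categorifications, and Section~\ref{s5} adapts them to the Kac--Moody case. All of our results are ungraded. We obtain no new character formulas, and we do not treat orthosymplectic analogs of the graded lifts and Koszulity results of \cite{BLW}.

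\vspace{2mm}
\noindent\emph{Conventions.}
The ground field is $\C$, and categories and functors are $\C$-linear. Schurian and highest weight categories are as in \cite[\S\S2.1, 2.5]{BLW}. We write $\pr\cC$ for the category of projectives in $\cC$, and $K_0$ for the split Grothendieck group tensored with $\Q$.

\section{$\imath$-Tensor product categorifications}\label{s2}

In this section we set up the language and state the main results precisely. Their proofs occupy Sections~\ref{s3} and \ref{s4}.

\subsection{Brauer categorifications}
Suppose that $B$ is an endofunctor equipped with natural transformations
$$
x:B\to B,\qquad s:B^2\to B^2,\qquad \eta:\id\to B^2,\qquad \eps:B^2\to\id.
$$
Put $\theta:=\eta\eps$. We have the endomorphisms $x_k:=B^{d-k}xB^{k-1}$, $s_k:=B^{d-k-1}sB^{k-1}$ and $\theta_k:=B^{d-k-1}\theta B^{k-1}$ of $B^d$. Thus strands are numbered starting from the object to which $B^d$ is applied.

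\begin{Definition}
A \emph{Brauer categorification} is an additive, idempotent complete category with finite dimensional morphism spaces, together with $B,x,s,\eta,\eps$ as above such that the following hold.
\begin{itemize}
\item[(B1)] The $s_k$ satisfy the Coxeter relations of the symmetric group, and $\eta,\eps$ are the unit and counit of an adjunction. Moreover $s\eta=\eta$, $\eps s=\eps$, $(\eps B)s_1=(B\eps)s_2$ and $s_1(\eta B)=s_2(B\eta)$.
\item[(B2)] $sx_1-x_2s=\theta-1$.
\item[(B3)] $(x_1+x_2)\eta=0$ and $\eps(x_1+x_2)=0$.
\end{itemize}
A functor $\Phi$ between two such categories is \emph{strongly equivariant} if there is an isomorphism $B\Phi\cong\Phi B$ that intertwines $x,s,\eta$ and $\eps$.
\end{Definition}

These are the relations of the \emph{affine Brauer category} $\cA$. We view $\cA$ as a linear category with objects $0,1,2,\dots$. It has an endofunctor $B:\cA(a,b)\to\cA(a+1,b+1)$, which adds a last strand. An object $Y$ of a Brauer categorification defines a functor on $\cA$ that sends $f\in\cA(a,b)$ to $f_Y:B^aY\to B^bY$. Its kernel $\Ann Y$ is an ideal of $\cA$ that is stable under $B$. Let $\langle Y\rangle$ be the full subcategory consisting of summands of finite direct sums of the objects $B^dY$.

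We have $B=\bigoplus_{j\in\C}B_j$, where $B_j$ is the generalized $j$-eigenspace of $x$. By (B3), the functors $B_j$ and $B_{-j}$ are biadjoint. For a word $w\in\C^d$ with $d\geq0$, set
$$
B_w:=B_{w_d}\cdots B_{w_1},\qquad h_Y(w):=\dim\Hom(Y,B_wY).
$$
Since $B$ is self-adjoint,
\begin{equation}\label{adj}
\dim\Hom(B^aY,B_wY)=\sum_{v\in\C^a}h_Y(wv).
\end{equation}

\begin{Definition}\label{min}
An object $X$ is \emph{full} if all the maps $\cA(a,b)\to\Hom(B^aX,B^bX)$ are surjective. It is \emph{reduced} if, for each non-zero $f:B^aX\to B^bX$, there exists $d\geq0$ such that the identity morphism of some non-zero object factors through $B^df$. It is \emph{minimal} if it is full and reduced.
\end{Definition}

\subsection{Bubbles}
The \emph{bubbles} are the commuting elements $\omega_k:=\eps x_1^k\eta\in\cA(0,0)$ for $k\geq0$. If $Y$ is indecomposable, the image of $\omega_k$ in the local algebra $\End(Y)$ has a single eigenvalue. The sequence of these eigenvalues is the \emph{central character} of $Y$. The next lemma is a form of the admissibility conditions of \cite{AMR}; see also \cite{SW}.

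\begin{Lemma}\label{bubbles}
If $\End(Y)=\C$, then the central character of $Y$ is determined by the minimal polynomial $m(u)$ of $x_Y\in\End(BY)$.
\end{Lemma}

\begin{proof}
Regard each $\omega_k$ as a scalar. From (B2) we get $x_2s_2=s_2x_3+\theta_2-1$ on $B^3Y$, so that
$$
x_2^ks_2=s_2x_3^k+\sum_{a+b=k-1}x_2^a(\theta_2-1)x_3^b.
$$
By (B1), $(B\eps)s_2(B\eta)=(B\eps)\theta_2(B\eta)=1$. Together with (B3), this gives $(B\eps)x_2^ks_2(B\eta)=g_k(x_Y)$, where
$$
g_k(u):=u^k+\sum_{a+b=k-1}(-1)^a(u^a-\omega_a)u^b.
$$
Let $d:=\deg m$ and write $(-1)^dm(-u)=\sum_kq_ku^k$. As $(B\eps)m(-x_2)=(B\eps)m(x_1)=0$, the polynomial $\sum_kq_kg_k(u)$ kills $x_Y$. It is monic of degree $d$, so it equals $m(u)$. For $a<d$, comparing coefficients of $u^{d-1-a}$ expresses $\omega_a$ in terms of $m$ and $\omega_0,\dots,\omega_{a-1}$. The remaining bubbles are determined by the relations $\eps x_1^km(x_1)\eta=0$.
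\end{proof}

\subsection{Combinatorics}
A \emph{type} consists of positive integers $n_1,\dots,n_l$, parities $c_1,\dots,c_l\in\{0,1\}$, scalars $t_1,\dots,t_l\in\C$, and an integer $r\in\{0,1\}$. Let $N:=n_1+\cdots+n_l\geq1$. Cut $\{1,\dots,N\}$ into consecutive \emph{segments} of lengths $n_1,\dots,n_l$, and put $p_i:=c_k$ for $i$ in the $k$th segment.

Let $\Lambda$ be the set of $\lambda\in\C^N$ whose entries in the $k$th segment lie in $t_k+\Z$, and are strictly decreasing if $c_k=0$ or strictly increasing if $c_k=1$. When $r=1$, each element of $\Lambda$ carries in addition a sign $\pm$.

Let $\mathbb T$ be the $\Q$-vector space with basis $\{v_\lambda\mid\lambda\in\Lambda\}$. For $j\in\C$, define $f_jv_\lambda$ to be the sum of the $v_\mu$ such that $\mu\in\Lambda$ arises from $\lambda$ by one of the following moves:
\begin{itemize}
\item change an entry $\lambda_i=j-\frac12$ with $p_i=0$ to $j+\frac12$;
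\item change an entry $\lambda_i=j+\frac12$ with $p_i=1$ to $j-\frac12$.
\end{itemize}
Let $e_j$ be the transpose of $f_j$. These are the usual formulas for Chevalley generators acting on a tensor product of exterior powers of natural and dual natural modules. Set
$$
b_j:=f_j+e_{-j},
$$
except that when $r=1$ we add to $b_0$ the operator which changes the sign carried by $\lambda$. For $w\in\C^d$, put $b_w:=b_{w_d}\cdots b_{w_1}$, and let $h_\lambda(w)$ be the coefficient of $v_\lambda$ in $b_wv_\lambda$.

The \emph{core} of $\lambda\in\C^N$ is the function $t\mapsto\sum_{\lambda_i=\pm t}(-1)^{p_i}$ on $\C/\{\pm1\}$. Write $\lambda\leq\mu$ if $\lambda$ and $\mu$ have the same core and the same sign, and
$$
\sum_{i\leq k}(-1)^{p_i}(\mu_i-\lambda_i)\geq0\qquad\text{for all }k=1,\dots,N.
$$
This makes $\Lambda$ an interval-finite poset. Let $\widetilde W$ be the group of signed permutations of $\{1,\dots,N\}$ that preserve the parities $p_i$.

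\begin{Definition}\label{generic}
For $\lambda\in\Lambda$, put $y_i:=(-1)^{p_i}\operatorname{Re}\lambda_i$ and $y_{N+1}:=0$. We call $\lambda$ \emph{generic} if $y_i-y_{i+1}>3N^2$ whenever $i$ is the last element of a segment, and $y_i-y_{i+1}=1$ otherwise.
\end{Definition}

Generic elements clearly exist for every type.

\begin{Lemma}\label{comb}
Let $\lambda\in\Lambda$ be generic.
\begin{itemize}
\item[(i)] Every $\mu\in\C^N$ with the same core as $\lambda$ lies in $\widetilde W\lambda$.
\item[(ii)] The element $\lambda$ is maximal in $\Lambda$.
\item[(iii)] Each $b_jv_\lambda$ is either zero or a basis vector.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $y_1>\cdots>y_N>0$. So the core of $\lambda$ is non-zero at $N$ points, which gives (i). A signed permutation of $y$ whose partial sums are all at least those of $y$ must be the identity, which gives (ii). For (iii), the possible moves either raise $y_i$ at the start of a segment, lower $y_i$ at the end of a segment, or change the sign. The corresponding values of $|\operatorname{Re}j|$ are $y_i+\frac12$, $y_i-\frac12$ and $0$, and they are pairwise distinct.
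\end{proof}

\subsection{The main results}

\begin{Definition}\label{tpc}
An \emph{$\imath$-tensor product categorification} of a given type is a highest weight category $\cC$ which is also a Brauer categorification, subject to the following axioms.
\begin{itemize}
\item[(TP1)] The weight poset is $(\Lambda,\leq)$.
\item[(TP2)] Each $B_j\Delta(\lambda)$ has a $\Delta$-flag.
\item[(TP3)] If $[\Delta(\mu)]$ is identified with $v_\mu$ for all $\mu$, then $[B_j\Delta(\lambda)]=b_jv_\lambda$.
\end{itemize}
\end{Definition}

The functor $B$ is self-adjoint, so it is exact and preserves projectives. If $\lambda$ is generic, Lemma~\ref{comb}(ii) shows that $\Delta(\lambda)$ is the projective cover of $L(\lambda)$, and that $L(\lambda)$ occurs in no other standard object. Hence
\begin{equation}\label{count}
h_{\Delta(\lambda)}(w)=[B_w\Delta(\lambda):L(\lambda)]=h_\lambda(w).
\end{equation}
In \S\ref{secO} we attach to each type an $\imath$-tensor product categorification $\cO$. The following are the precise forms of Theorem~\ref{A} and of the orthosymplectic half of Theorem~\ref{B}.

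\begin{Theorem}\label{main1}
For any $\imath$-tensor product categorification $\cC$, there is a strongly equivariant equivalence $\cO\to\cC$ that preserves the labels of the irreducible objects.
\end{Theorem}

\begin{Theorem}\label{main2}
Let $\lambda\in\Lambda$ be generic. Let $Y$ be an object of a Brauer categorification such that $h_Y=h_\lambda$. Then there is a strongly equivariant equivalence $\pr\cO\to\langle Y\rangle$ that sends $\Delta(\lambda)$ to $Y$.
\end{Theorem}

\section{The orthosymplectic Lie superalgebra}\label{s3}

Fix a type. After recalling the category $\cO$, we prove that its generic standard objects are minimal.

\subsection{Parabolic category $\cO$}\label{secO}
Let $V=U\oplus\C^r\oplus U^*$, where $U$ has a basis of parities $p_1,\dots,p_N$ and $\C^r$ is even. Give $V$ its natural even supersymmetric form, and write $M|2n$ for its dimension. Let $G:=OSp(V)$ and $\g:=\mathfrak{osp}(V)$. We write $\g_0$ for the even part of $\g$.

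The non-zero weights of $V$ are $\pm\delta_1,\dots,\pm\delta_N$. They span a lattice $P$. We normalize the invariant form so that the $\delta_i$ are orthogonal with $(\delta_i,\delta_i)=(-1)^{p_i}$. As positive roots we take $\delta_i\pm\delta_j$ for $i<j$, the roots $2\delta_i$ with $p_i=1$, and the roots $\delta_i$ if $r=1$. Let $\rho=\rho_0-\rho_1$, where $\rho_0$ and $\rho_1$ are the half sums of the even and of the odd positive roots. We identify $\lambda\in\C^N$ with the weight defined by
$$
(\lambda+\rho,\delta_i)=\lambda_i.
$$
The image of the Harish-Chandra homomorphism contains the polynomials $\sum_i(-1)^{p_i}\lambda_i^{2k}$; see \cite[\S2.2]{CW}. So two weights have the same core whenever $Z(\g)$ acts on their Verma supermodules by the same character.

Let $\mathfrak p$ be the standard parabolic subalgebra whose Levi factor $\mathfrak{gl}_{n_1}\oplus\cdots\oplus\mathfrak{gl}_{n_l}$ is given by the segments. The tuples in $\Lambda$ are the dominant weights for this Levi factor in one coset $\lambda^0+P$. Consider finitely generated $\g$-supermodules that are locally finite over $\mathfrak p$ and are sums of weight spaces with weights in this coset. We require the weight space for $\lambda^0+\sum_ik_i\delta_i$ to have parity $\sum_ik_ip_i$, so that all homomorphisms are even. Finite dimensional modules with weights in $P$ are given parities by the same rule.

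If $r=0$, let $\cO$ be the category of these supermodules and put $B:=-\otimes V$. If $r=1$, let $\cO$ be the direct sum of two copies of this category, indexed by $\pm$, and let $B:=-\otimes V$ interchange the copies. The sign records the action of the central element $-1\in G$, which lies outside the identity component when $r=1$.

Let $s$ be the super flip, and let $\eta$ and $\eps$ come from the form on $V$. Let $x$ be the action of $\Omega+\frac12(M-2n-1)$, where $\Omega\in\g\otimes\g$ is the Casimir tensor. The following is well known; compare \cite{BW,ES,RS}.

\begin{Theorem}\label{exist}
The category $\cO$ is an $\imath$-tensor product categorification.
\end{Theorem}

\begin{proof}
The tensor $\Omega$ acts on $V\otimes V$ as $s-\theta$, and (B1)--(B3) follow. Let $\Delta(\lambda)$ be the parabolic Verma supermodule. Its composition factors $L(\mu)$ satisfy $\mu\leq\lambda$, since the partial sums of any positive root are non-negative. By BGG reciprocity \cite{B1}, $\cO$ is a highest weight category with these standard objects.

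The supermodule $\Delta(\lambda)\otimes V$ has a flag with sections $\Delta(\lambda+\nu)$, one for each weight $\nu$ of $V$ such that $\lambda+\nu$ is dominant for the Levi factor. The Casimir element acts on $V$ by $M-2n-1$. Hence $x$ is half the difference of the Casimir operators of $\Delta(\lambda)\otimes V$ and $\Delta(\lambda)$. It therefore preserves the flag, and acts on the section $\Delta(\lambda+\nu)$ by $(\lambda+\rho,\nu)+\frac12(\nu,\nu)$. This scalar is $\pm\lambda_i+\frac12(-1)^{p_i}$ if $\nu=\pm\delta_i$, and it is $0$ if $\nu=0$. These values agree with the definition of $b_j$.
\end{proof}

\subsection{Generic standard objects}
For the rest of the section we fix a generic $\lambda\in\Lambda$ and put
$$
X:=\Delta(\lambda),\qquad J:=\Ann_{U(\g)}X,\qquad A:=U(\g)/J.
$$
The supermodule $X$ is projective in $\cO$, and it is induced from a one dimensional $\mathfrak p$-module. Its highest weight vector generates a parabolic Verma module $X_0$ over $\g_0$. We write $M(\mu)$ for Verma supermodules over $\g$. For $\g_0$ we write $M_0(\mu)$ and $L_0(\mu)$ for Verma and irreducible modules, and $\chi_\mu$ for the character by which $Z(\g_0)$ acts on them.

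For a weight $\nu$, let $\|\nu\|$ be the Euclidean length of the vector of real parts of its $\delta_i$-coordinates. Call $\|\mu+\rho_0\|$ the \emph{size} of $\chi_\mu$. Let $\Gamma$ be the multiset of sums of subsets of the odd positive roots. We claim that
\begin{equation}\label{size}
\|\lambda+\rho_0-\gamma\|<\|\lambda+\rho_0\|\qquad\text{for all non-zero }\gamma\in\Gamma.
\end{equation}
The number $R$ of odd positive roots satisfies $2R\leq3N^2$. The coordinates of $\rho_1$ are at most $R/2$ in absolute value, and they are constant on segments. The real part of $\lambda+\rho_0$ is $u=y+\rho_1$, with $y$ as in Definition~\ref{generic}. So the Euclidean product of $u$ with any odd positive root exceeds $R$. If $\gamma$ is a sum of $k\geq1$ such roots, then $2u\cdot\gamma>2kR\geq2k^2\geq\|\gamma\|^2$. This proves (\ref{size}).

We also see that $u_1>\cdots>u_N>0$. Thus $\lambda$ is dominant and regular for $\g_0$, and the stabilizer of $\lambda+\rho_0$ in $\widetilde W$ is trivial.

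Over $\g_0$, the supermodule $M(\mu)$ has a flag with sections $M_0(\mu-\gamma)$ for $\gamma\in\Gamma$. Since $X$ is a quotient of $M(\lambda)$, the image of $Z(\g_0)$ in $A$ is finite dimensional, and its characters are among the $\chi_{\lambda-\gamma}$. Let $\pi$ be the idempotent in this image that belongs to $\chi_\lambda$. By (\ref{size}), we have $\pi X=X_0$.

The next lemma is a generic form of results of Gorelik on strongly typical modules \cite{G1,G2}. We include a direct proof.

\begin{Lemma}\label{morita}
We have $A\pi A=A$. Moreover, $A$ is the algebra of all linear endomorphisms of $X$ that are locally finite under the adjoint action of $\g_0$.
\end{Lemma}

\begin{proof}
Suppose that $\bar A:=A/A\pi A$ is non-zero. It is a finitely generated Harish-Chandra bimodule for $\g_0$, so it has an irreducible quotient. By \cite[Theorem 5.9]{BG}, it follows that $\bar A\otimes_{U(\g_0)}M_0(\nu)\neq0$ for some $\nu$. This module lies in category $\cO$ for $\g_0$. Hence there is an irreducible highest weight $\g$-supermodule $L$ which is killed by $J$ and by $\pi$.

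The center $Z(\g)$ acts in the same way on $L$ and on $X$. By Lemma~\ref{comb}(i),
$$
\ch L=\sum_{\tau\in\widetilde W}a_\tau\ch M(\tau(\lambda+\rho)-\rho)
$$
for some integers $a_\tau$, not all zero. The multiset $\rho_1-\Gamma$ is $\widetilde W$-invariant, so
$$
\ch L=\sum_{\tau\in\widetilde W}\sum_{\gamma\in\Gamma}a_\tau\ch M_0(\tau(\lambda+\rho_0-\gamma)-\rho_0).
$$
The terms with $\gamma=0$ have distinct highest weights, and by (\ref{size}) no other term can cancel them. So some character of $Z(\g_0)$ of size $\|\lambda+\rho_0\|$ occurs in $L$. As $L$ is an $A$-module, this character is one of the $\chi_{\lambda-\gamma}$. By (\ref{size}) it is $\chi_\lambda$. This contradicts $\pi L=0$.

Now let $A'\supseteq A$ be the algebra of locally finite endomorphisms of $X$. Then $\pi A'\pi$ is the corresponding algebra for $X_0$. For any quotient of a Verma module with dominant highest weight, that algebra is the image of $U(\g_0)$; see \cite[6.9]{J}. Hence $\pi A'\pi\subseteq A$, and $A'=(A\pi A)A'(A\pi A)\subseteq A$.
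\end{proof}

\begin{Lemma}\label{generate}
We have $\langle X\rangle=\pr\cO$.
\end{Lemma}

\begin{proof}
The objects $B^dX$ are projective. So it suffices to show, for each irreducible $L\in\cO$, that $\Hom(X,B^dL)\neq0$ for some $d$.

Let $L_0(\nu)$ be a $\g_0$-composition factor of $L$. Choose $\lambda'\in\lambda+P$ such that $\lambda'-\nu$ and $\lambda'-\lambda$ are dominant integral for $\g_0$. Then $L_0(\lambda')$ is a subquotient of $L_0(\nu)\otimes L_0(\lambda'-\nu)$. By the translation principle, $L_0(\lambda)$ is a summand of $L_0(\lambda')\otimes L_0(\lambda'-\lambda)^*$. Thus $[L\otimes F^*:L_0(\lambda)]\neq0$ for some finite dimensional $\g_0$-module $F$ with weights in $P$.

As $M_0(\lambda)$ is projective, there is a non-zero map $M_0(\lambda)\to L\otimes F^*$. Its target is locally finite over $\mathfrak p\cap\g_0$, so it factors through $X_0$, which is a $\g_0$-summand of $X$. Putting $E:=\Ind_{\g_0}^\g F$, we obtain
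$$
\Hom_\g(X,L\otimes E^*)\cong\Hom_\g(X\otimes E,L)\cong\Hom_{\g_0}(X\otimes F,L)\neq0.
$$
The supermodule $E^*$ integrates to the identity component of $G$. When $r=1$, it extends to $G$ with $-1$ acting by either sign. Since $V$ is faithful and self-dual, $E^*$ is a subquotient of a sum of tensor powers $V^{\otimes d}$, and when $r=1$ we can prescribe the parity of $d$. The lemma follows because $\Hom_\g(X,L\otimes-)$ is exact.
\end{proof}

\begin{Lemma}\label{reduced}
The object $X$ is reduced.
\end{Lemma}

\begin{proof}
Write $\Dim$ for Gelfand--Kirillov dimension over $U(\g_0)$, with $\Dim0=-\infty$. We first show that $\Dim(X/K)<\Dim X$ for every non-zero submodule $K$. By Lemma~\ref{morita}, $\pi K\neq0$ and $X/K$ is a quotient of $\Ind_{\g_0}^\g(X_0/\pi K)$. The module $X_0$ is free of rank one over the enveloping algebra of the opposite nilradical in $\g_0$, which is a domain. Hence
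$$
\Dim(X/K)\leq\Dim(X_0/\pi K)<\Dim X_0=\Dim X.
$$

Choose a composition factor $L$ of $X$ with $\Dim L=\Dim X$, and let $Q$ be its projective cover. By Lemma~\ref{generate}, there is a split embedding $\iota:Q\to B^dX$ for some $d$.

Let $f:B^aX\to B^bX$ be non-zero. Its adjoint $f':B^{a+b}X\to X$ is non-zero, and it factors through $B^bf$. Let $K$ be the image of $f'$. Since $\Dim B^d(X/K)<\Dim L$, we have $\Hom(Q,B^d(X/K))=0$. So $\iota$ takes values in $B^dK$, which is the image of $B^df'$. As $Q$ is projective, $\iota$ factors through $B^df'$. Therefore $1_Q$ factors through $B^{d+b}f$.
\end{proof}

\subsection{Schur--Weyl duality}
We use the first fundamental theorem of invariant theory for $G$ in the form proved in \cite{LZ,DLZ}: every $G$-homomorphism $V^{\otimes a}\to V^{\otimes b}$ is a linear combination of Brauer diagrams.

\begin{Theorem}\label{full}
The object $X$ is full, and hence minimal.
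\end{Theorem}

\begin{proof}
By adjunction, it is enough to treat a morphism $f:B^dX\to X$. If $r=1$ we may assume that $d$ is even, since otherwise the source and target lie in different copies.

For any $\g$-supermodule $Z$, consider the map
\begin{equation}\label{action}
\eps\circ\big(x_1-\tfrac12(M-2n-1)\big):Z\otimes V\otimes V\to Z.
\end{equation}
It is the action of $\g$ on $Z$, composed with a $G$-equivariant surjection $V\otimes V\to\g$. Iterating gives a $G$-equivariant surjection
$$
T:=\bigoplus_{k\geq0}V^{\otimes2k}\to U(\g)
$$
such that each of the resulting maps $X\otimes V^{\otimes2k}\to X$ comes from $\cA$. Put $E:=V^{\otimes d}$. By Lemma~\ref{morita}, $f$ corresponds to a $\g$-homomorphism $\phi:E\to A$. By the first fundamental theorem, it suffices to lift $\phi$ to a $G$-homomorphism $E\to T$.

Embed $E$ in the coinduced module $E':=\Hom_{U(\g_0)}(U(\g),E)$. The restriction map $\Hom_\g(E',A)\to\Hom_\g(E,A)$ is identified with
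$$
\Hom_\g(X,X\otimes E'^*)\to\Hom_\g(X,X\otimes E^*).
$$
This is surjective because $X$ is projective. So $\phi$ extends to $\phi':E'\to A$. By \cite{BF}, $E'$ is also induced from $\g_0$, so it is projective among supermodules that are semisimple over $\g_0$. Hence $\phi'$, and with it $\phi$, lifts to a $\g$-homomorphism to $T$. If $M=0$, then $G$ is connected and we are done. If $M$ is odd, we are done because $-1$ acts trivially on both $E$ and $T$.

Suppose finally that $M$ is even and positive. Let $\sigma\in G$ be a reflection that negates one $\delta_i$ with $p_i=0$. By (\ref{size}) and the triviality of the stabilizer of $\lambda+\rho_0$ in $\widetilde W$, none of the characters $\sigma\chi_{\lambda-\gamma}$ equals $\chi_\lambda$. So some element of $Z(\g_0)$ lies in $\sigma J$ and maps to $\pi\in A$. Lemma~\ref{morita} now gives $J+\sigma J=U(\g)$. Thus $T$ surjects onto $A\times U(\g)/\sigma J$. Lift the map $(\phi',0)$ to $T$, and let $\psi:E\to T$ be the restriction of the lift. Then $\psi+\sigma\psi\sigma^{-1}$ is a $G$-homomorphism, and it lifts $\phi$ because its second term vanishes in $A$.
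\end{proof}

\section{Minimal categorifications}\label{s4}

In this section we prove Theorem~\ref{C} for Brauer categorifications, and then deduce Theorems~\ref{main1} and \ref{main2}.

\subsection{Characters}
Fix a central character. By a \emph{module} we mean a functor $D$ from $\cA$ to finite dimensional vector spaces, such that each $B^d\omega_k$ acts on $D(d)$ with the single eigenvalue prescribed by this central character. For $w\in\C^d$, let $\ch D(w)$ be the dimension of the simultaneous generalized $w$-eigenspace of $x_1,\dots,x_d$ on $D(d)$.

We recall some standard facts about modules over a linear category. If $D$ is irreducible and $D(d)\neq0$, then $D(d)$ is an irreducible $\cA(d,d)$-module, and it determines $D$. For any module $H$, the multiplicity $[H:D]:=[H(d):D(d)]$ does not depend on the choice of such a $d$. It is non-zero exactly when $D$ is a subquotient of $H$. Finally, $\ch H=\sum_D[H:D]\ch D$, and only finitely many terms contribute in each degree.

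The \emph{depth} of an irreducible module $D$ is the least $d$ such that $D(d)\neq0$.

\begin{Lemma}\label{indep}
The characters of the irreducible modules of depth at most $d$, restricted to words of length at most $d$, are linearly independent.
\end{Lemma}

\begin{proof}
By \cite{RS}, the algebra $\cA(k,k)$ is spanned by dotted Brauer diagrams multiplied by polynomials in the central elements $B^k\omega_j$. A diagram either is a product of the $x_i$ and $s_i$, or factors through the object $k-2$.

Let $D$ be irreducible of depth $k$. On $D(k)$, the bubbles act by the prescribed scalars, and morphisms that factor through $k-2$ act by zero. In particular the $\theta_i$ act by zero. By (B2), $D(k)$ is then an irreducible module over the degenerate affine Hecke algebra of rank $k$, and this module determines $D$. The formal characters of the irreducible modules over that algebra are linearly independent \cite[Theorem 5.3.1]{K}.

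Given a non-trivial linear relation, let $k$ be the least depth of a module occurring in it. Restricting the relation to words of length $k$ gives a contradiction.
\end{proof}

Suppose that $X$ is indecomposable and full, with the fixed central character. For an indecomposable object $Z\in\langle X\rangle$, define a module $D_Z$ by
$$
D_Z(d):=\Hom(Z,B^dX)/\operatorname{rad}(Z,B^dX),
$$
where $\operatorname{rad}$ is the subspace of morphisms that are not split embeddings. Then
\begin{equation}\label{mult}
\ch D_Z(w)=\text{the multiplicity of $Z$ as a summand of $B_wX$}.
\end{equation}
Any morphism $Z\to B^bX$ factors through any split embedding $Z\to B^aX$. Since $X$ is full, it follows that $D_Z$ is irreducible. An element of $\cA(a,a)$ that acts on $B^aX$ as an idempotent with image $Z$ is non-zero on $D_Z$, and it is zero on $D_{Z'}$ for $Z'\not\cong Z$. So the modules $D_Z$ are pairwise non-isomorphic.

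\begin{Corollary}\label{span}
If $X$ is indecomposable and full, then the classes $[B_wX]$ span $K_0\langle X\rangle$.
\end{Corollary}

\begin{proof}
Consider the finitely many indecomposable summands $Z$ of $X\oplus BX\oplus\cdots\oplus B^dX$, and the words of length at most $d$. By Lemma~\ref{indep}, the rank of the matrix (\ref{mult}) equals the number of these $Z$.
\end{proof}

\subsection{The comparison theorem}

\begin{Theorem}\label{compare}
Let $X$ and $Y$ be indecomposable objects of two Brauer categorifications with the same central character. Assume that $X$ is minimal, and that one of the following holds:
\begin{itemize}
\item[(a)] $h_X=h_Y$;
\item[(b)] every linear relation between the classes $[B_wY]\in K_0\langle Y\rangle$ also holds between the classes $[B_wX]\in K_0\langle X\rangle$.
\end{itemize}
Then $\Ann Y\subseteq\Ann X$, and $h_Y(w)\geq h_X(w)$ for all $w$. In case (a), there is a strongly equivariant equivalence $\langle X\rangle\to\langle Y\rangle$ that sends $X$ to $Y$.
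\end{Theorem}

\begin{proof}
We claim first that $\Ann Y$ kills $D_Z$ for every indecomposable $Z\in\langle X\rangle$.

In case (a), choose $a$ such that $Z$ is a summand of $B^aX$. Consider the modules
$$
H_X(d):=\Hom(B^aX,B^dX),\qquad H_Y(d):=\Hom(B^aY,B^dY).
$$
They have the same character by (\ref{adj}), so they have the same composition multiplicities by Lemma~\ref{indep}. The module $D_Z$ is a quotient of $H_X$. It is therefore a subquotient of $H_Y$, which is killed by $\Ann Y$.

In case (b), let $\mathcal Y$ be the additive idempotent completion of $\cA/\Ann Y$. This is a Brauer categorification, and it is generated by a full object $Y'$. The object $Y'$ is indecomposable with the same central character as $Y$, because $\End(Y')$ is a subalgebra of $\End(Y)$. The evident functor $\mathcal Y\to\langle Y\rangle$ sends $B_wY'$ to $B_wY$. By (b), there is then a linear map $\kappa:K_0\mathcal Y\to K_0\langle X\rangle$ such that $\kappa[B_wY']=[B_wX]$ for all $w$. For an indecomposable $Z'\in\mathcal Y$, let $\kappa_{Z'}$ be the coefficient of $[Z]$ in $\kappa[Z']$. By (\ref{mult}),
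$$
\ch D_Z=\sum_{Z'}\kappa_{Z'}\ch D_{Z'},
$$
where only finitely many terms contribute in each degree. Lemma~\ref{indep} shows that $D_Z\cong D_{Z'}$ for some $Z'$. The module $D_{Z'}$ is killed by $\Ann Y$, so the claim is proved.

Now let $f\in\Ann Y$, and suppose that $f_X\neq0$. Since $X$ is reduced, the identity of some indecomposable object $Z$ factors through some $B^df_X$. Then $B^df$ acts non-trivially on $D_Z$. But $B^df\in\Ann Y$, which contradicts the claim. Hence $\Ann Y\subseteq\Ann X$.

Since $X$ is full, we now have maps
\begin{equation}\label{sandwich}
\Hom(B^aX,B^bX)\twoheadleftarrow(\cA/\Ann Y)(a,b)\hookrightarrow\Hom(B^aY,B^bY).
\end{equation}
They commute with $x_1,\dots,x_b$. Taking $a=0$ and passing to generalized eigenspaces gives $h_Y\geq h_X$.

In case (a), the two outer spaces in (\ref{sandwich}) have the same dimension by (\ref{adj}). So both maps are bijective. The functors from $\cA/\Ann Y$ to $\langle X\rangle$ and to $\langle Y\rangle$ are therefore fully faithful, and they commute with $B,x,s,\eta,\eps$. They extend to strongly equivariant equivalences from $\mathcal Y$ to $\langle X\rangle$ and to $\langle Y\rangle$, with $\mathcal Y$ defined as above.
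\end{proof}

This proves Theorem~\ref{C} for Brauer categorifications. For its last assertion, note that if $Y$ is also minimal and satisfies the same relations as $X$, then applying (b) in both directions gives (a).

\subsection{Proofs of Theorems~\ref{main1} and \ref{main2}}\label{proofs}
Let $X:=\Delta(\lambda)\in\cO$ for a generic $\lambda$. By Theorem~\ref{full}, Lemma~\ref{generate} and (\ref{count}), we know that $X$ is minimal, that $\langle X\rangle=\pr\cO$, and that $h_X=h_\lambda$.

\begin{proof}[Proof of Theorem~\ref{main2}]
The empty word shows that $\End(Y)=\C$. By adjunction,
$$
\dim\End(B_jY)=h_\lambda(j,-j)=\dim\End(B_jX).
$$
By Lemma~\ref{comb}(iii), $B_jX$ is zero or a standard object, so this dimension is $0$ or $1$. Hence $x_X$ and $x_Y$ have the same minimal polynomial, namely the product of the factors $u-j$ over all $j$ with $h_\lambda(j,-j)=1$. By Lemma~\ref{bubbles}, $X$ and $Y$ have the same central character. Now apply case (a) of Theorem~\ref{compare}.
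\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $Y$ be the standard object of $\cC$ labelled by $\lambda$. It is projective, and $h_Y=h_\lambda$ by (\ref{count}). Theorem~\ref{main2} provides a fully faithful, strongly equivariant functor $\Phi:\pr\cO\to\pr\cC$ with $\Phi X=Y$.

Embed both Grothendieck groups of projectives in $\mathbb T$ by taking multiplicities in $\Delta$-flags. Then $[B_wX]=b_wv_\lambda=[\Phi B_wX]$. By Corollary~\ref{span}, it follows that $[\Phi Q]=[Q]$ for all $Q\in\pr\cO$. In either category, the label of an indecomposable projective is the least element of $\Lambda$ that occurs in its class. So $\Phi$ sends each indecomposable projective to the one with the same label. In particular, it is an equivalence.

A Schurian category is recovered from its projectives by taking cokernels. The same applies to exact functors and to natural transformations between them. So $\Phi$ extends to the required equivalence $\cO\to\cC$.
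\end{proof}

The argument also describes $\cO$ without reference to Lie superalgebras. The central character of $X$ is computed from $h_\lambda$ as above. For each $a\geq0$, the function $w\mapsto\sum_{v\in\C^a}h_\lambda(wv)$ is the character of a module, so it has a unique expansion in irreducible characters. Let $\Sigma$ be the set of irreducible modules that occur in these expansions.

\begin{Corollary}
Let $I$ be the ideal of all morphisms $f$ in $\cA$ such that $B^df$ kills $D$ for every $d\geq0$ and every $D\in\Sigma$. Then $\pr\cO$ is equivalent to the additive idempotent completion of $\cA/I$.
\end{Corollary}

\begin{proof}
The set $\Sigma$ consists of the composition factors of the modules $\Hom(B^aX,B^\bullet X)$. Hence $\Ann X\subseteq I$. Conversely, $\Sigma$ contains every $D_Z$ and $X$ is reduced, so $I\subseteq\Ann X$.
\end{proof}

\section{Kac--Moody categorifications}\label{s5}

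It remains to prove the Kac--Moody halves of Theorems~\ref{B} and \ref{C}.

\subsection{The comparison theorem}
Let $\mathcal U$ be the $2$-category attached to a symmetrizable Kac--Moody algebra \cite{KL2,R,B2}. By a \emph{Kac--Moody categorification} we mean a $2$-representation of $\mathcal U$ on additive, idempotent complete categories with finite dimensional morphism spaces, in which the dots act nilpotently on each object.

A word $w$ now means a sequence of the generators $E_i$ and $F_i$, and $B_w$ denotes their composition. For an object $Y$ of weight $\varpi$, we replace $\cA$ by the category whose objects are the $1$-morphisms $B_w1_\varpi$ and whose morphisms are the $2$-morphisms of all degrees. Then $h_Y$, $\Ann Y$, $\langle Y\rangle$ and minimality are defined as before, with the functors $B_w$ in place of the $B^d$.

\begin{Theorem}\label{km}
Corollary~\ref{span} and Theorem~\ref{compare} hold for Kac--Moody categorifications, with ``central character'' replaced by ``weight''.
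\end{Theorem}

\begin{proof}
For each $i$, the generating series of the clockwise and the counterclockwise bubbles are inverse to each other, up to normalization. In $\End(Y)$ both series are polynomials, since dots are nilpotent. So all bubbles of positive degree act nilpotently on $Y$. Accordingly, we require dots and bubbles of positive degree to act nilpotently on modules, and we put $\ch D(w):=\dim D(B_w1_\varpi)$.

We check Lemma~\ref{indep}. Morphism spaces are spanned by dotted matchings multiplied by bubbles \cite[Proposition 3.11]{KL2}. Let $D$ be irreducible, and let $k$ be the least length of a word on which it is non-zero. On words of length $k$, diagrams containing a cap act by zero, so the crossings of an $E$-strand with an $F$-strand act invertibly. Hence $D$ is determined by its values on the words of length $k$ in which all the $F$'s precede all the $E$'s. These values form an irreducible module over a tensor product of two quiver Hecke algebras, with nilpotent dots. The characters of such modules are linearly independent \cite[Theorem 3.17]{KL1}. The proof of Lemma~\ref{indep} now ends as before.

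The functors $E_i$ and $F_i$ are biadjoint, so $h_Y$ determines $\dim\Hom(B_vY,B_wY)$ for all $v$ and $w$. This replaces (\ref{adj}). The remaining arguments used only this fact and Lemma~\ref{indep}. In infinite rank, one applies them to words in finitely many indices $i$ at a time.
\end{proof}

\subsection{The general linear Lie superalgebra}
Take a type with $r=0$ and all $t_k=0$. Let $\cO$ now be the integral parabolic category $\cO$ for $\g:=\mathfrak{gl}(U)$, as in \cite[\S3.2]{BLW}. By \cite[Theorem 3.10]{BLW}, the functors $F:=-\otimes U$ and $E:=-\otimes U^*$ make it an $\mathfrak{sl}_\Z$-tensor product categorification. Any $\mathfrak{sl}_\Z$-categorification in the sense of \cite{BLW} is a Kac--Moody categorification in our sense, by \cite[Theorem 5.30]{R} and \cite{B2}.

We label weights by the tuples $\lambda_i=(\lambda+\rho,\delta_i)$, with $\rho$ as in \cite{BLW}, and we keep Definition~\ref{generic}. Let $b_w$ be the product of Chevalley generators that corresponds to $w$, and let $h_\lambda(w)$ be the coefficient of $v_\lambda$ in $b_wv_\lambda$.

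\begin{Lemma}\label{glmin}
If $\lambda$ is generic, then $X:=\Delta(\lambda)$ is minimal, $\langle X\rangle=\pr\cO$, and $h_X=h_\lambda$.
\end{Lemma}

\begin{proof}
The entries of $\lambda$ are distinct, so $\lambda$ is typical. Thus the weights linked to it form one orbit of the Weyl group of $\g_0$, and $\lambda$ is maximal in this orbit. This replaces Lemma~\ref{comb}(i)--(ii), and it gives $h_X=h_\lambda$. The proofs of Lemmas~\ref{morita}--\ref{reduced} apply with this Weyl group in place of $\widetilde W$, and with $U\oplus U^*$ in place of $V$.

The proof of Theorem~\ref{full} applies too. The supergroup $GL(U)$ is connected, and its first fundamental theorem is \cite[Theorem 7.8]{BS}. The map (\ref{action}) is replaced by $\Omega$ followed by evaluation on $U\otimes U^*$. We conclude that all morphisms between the translates of $X$ are generated by $\Omega$, flips, evaluations and coevaluations. It remains to show that these lie in the subcategory $\mathcal X\subseteq\langle X\rangle$ obtained by additive idempotent completion from the image of $\mathcal U$.

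By \cite[Theorem 2.5]{BLW}, $\mathcal X$ contains the action of $\Omega$ on $F$ and the flip on $F^2$. It contains the unit $\id\to EF$ and the counit $FE\to\id$. Taking mates, it contains the flip on $E^2$, and the flip $\phi:FEZ\to EFZ$ for each object $Z\in\mathcal X$. We need only show that it contains $\phi^{-1}$.

Let $Z$ have weight $\varpi$. The pairings of $\varpi$ with the simple coroots sum to zero, because this is true of each weight of the natural module and of its dual. The defining isomorphisms of $\mathcal U$ therefore give an isomorphism $\psi:EFZ\to FEZ$ in $\mathcal X$. The element $\psi\phi$ is invertible in the finite dimensional algebra $\End(FEZ)$, so its inverse is a polynomial in $\psi\phi$. Hence $\phi^{-1}=(\psi\phi)^{-1}\psi$ lies in $\mathcal X$.
\end{proof}

\begin{Theorem}\label{gl}
Let $\lambda$ be generic. Let $Y$ be an object of an $\mathfrak{sl}_\Z$-categorification such that $h_Y=h_\lambda$. Then there is a strongly equivariant equivalence $\pr\cO\to\langle Y\rangle$ that sends $\Delta(\lambda)$ to $Y$.
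\end{Theorem}

\begin{proof}
Since $\End(Y)=\C$, the object $Y$ has a weight. The pairing of this weight with the $i$th simple coroot is
$$
\dim\Hom(Y,E_iF_iY)-\dim\Hom(Y,F_iE_iY).
$$
So $Y$ and $\Delta(\lambda)$ have the same weight. Now apply Lemma~\ref{glmin} and Theorem~\ref{km}.
\end{proof}

This completes the proofs of Theorems~\ref{B} and \ref{C}. If one takes $Y$ to be a generic standard object of an $\mathfrak{sl}_\Z$-tensor product categorification and argues as in \S\ref{proofs}, one recovers the uniqueness theorem of \cite{BLW} for $\mathfrak{sl}_\Z$.

\begin{thebibliography}{GRSW}

\bibitem[AMR]{AMR} S. Ariki, A. Mathas and H. Rui, Cyclotomic Nazarov--Wenzl algebras, \emph{Nagoya Math. J.} \textbf{182} (2006), 47--134.

\bibitem[Ba]{Ba} H. Bao, Kazhdan--Lusztig theory of super type D and quantum symmetric pairs, \emph{Represent. Theory} \textbf{21} (2017), 247--276.

\bibitem[BSWW]{BSWW} H. Bao, P. Shan, W. Wang and B. Webster, Categorification of quantum symmetric pairs I, \emph{Quantum Topol.} \textbf{9} (2018), 643--714.

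\bibitem[BW]{BW} H. Bao and W. Wang, A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs, \emph{Ast\'erisque} \textbf{402} (2018).

\bibitem[BF]{BF} A. Bell and R. Farnsteiner, On the theory of Frobenius extensions and its application to Lie superalgebras, \emph{Trans. Amer. Math. Soc.} \textbf{335} (1993), 407--424.

\bibitem[BG]{BG} J. Bernstein and S. Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, \emph{Compositio Math.} \textbf{41} (1980), 245--285.

\bibitem[B1]{B1} J. Brundan, Tilting modules for Lie superalgebras, \emph{Comm. Algebra} \textbf{32} (2004), 2251--2268.

\bibitem[B2]{B2} J. Brundan, On the definition of Kac--Moody 2-category, \emph{Math. Ann.} \textbf{364} (2016), 353--372.

\bibitem[BLW]{BLW} J. Brundan, I. Losev and B. Webster, Tensor product categorifications and the super Kazhdan--Lusztig conjecture, \emph{Int. Math. Res. Not.} (2017), 6329--6410.

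\bibitem[BSW]{BSW} J. Brundan, A. Savage and B. Webster, Brauer and iquantum categorification, arXiv:2610.25922.

\bibitem[BS]{BS} J. Brundan and C. Stroppel, Gradings on walled Brauer algebras and Khovanov's arc algebra, \emph{Adv. Math.} \textbf{231} (2012), 709--773.

\bibitem[BWW]{BWW} J. Brundan, W. Wang and B. Webster, Categorification of quasi-split iquantum groups, arXiv:2505.22929.

\bibitem[CW]{CW} S.-J. Cheng and W. Wang, \emph{Dualities and Representations of Lie Superalgebras}, Amer. Math. Soc., 2012.

\bibitem[CR]{CR} J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, \emph{Ann. of Math.} \textbf{167} (2008), 245--298.

\bibitem[DLZ]{DLZ} P. Deligne, G. Lehrer and R. Zhang, The first fundamental theorem of invariant theory for the orthosymplectic super group, \emph{Adv. Math.} \textbf{327} (2018), 4--24.

\bibitem[ES]{ES} M. Ehrig and C. Stroppel, Nazarov--Wenzl algebras, coideal subalgebras and categorified skew Howe duality, \emph{Adv. Math.} \textbf{331} (2018), 58--142.

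\bibitem[GRS]{GRS} M. Gao, H. Rui and L. Song, Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody $2$-categories: the half-integral type AIII case, arXiv:2609.07018.

\bibitem[GRSW]{GRSW} M. Gao, H. Rui, L. Song and J. Wu, Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody $2$-categories: the integral type AIII case, arXiv:2610.32589.

\bibitem[G1]{G1} M. Gorelik, Annihilation theorem and separation theorem for basic classical Lie superalgebras, \emph{J. Amer. Math. Soc.} \textbf{15} (2002), 113--165.

\bibitem[G2]{G2} M. Gorelik, Strongly typical representations of the basic classical Lie superalgebras, \emph{J. Amer. Math. Soc.} \textbf{15} (2002), 167--184.

\bibitem[J]{J} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[KW]{KW} D. Kazhdan and H. Wenzl, Reconstructing monoidal categories, \emph{Adv. Soviet Math.} \textbf{16}, Part 2 (1993), 111--136.

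\bibitem[KL1]{KL1} M. Khovanov and A. Lauda, A diagrammatic approach to categorification of quantum groups I, \emph{Represent. Theory} \textbf{13} (2009), 309--347.

\bibitem[KL2]{KL2} M. Khovanov and A. Lauda, A categorification of quantum $\mathfrak{sl}(n)$, \emph{Quantum Topol.} \textbf{1} (2010), 1--92.

\bibitem[K]{K} A. Kleshchev, \emph{Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.

\bibitem[LZ]{LZ} G. Lehrer and R. Zhang, The first fundamental theorem of invariant theory for the orthosymplectic supergroup, \emph{Comm. Math. Phys.} \textbf{349} (2017), 661--702.

\bibitem[LW]{LW} I. Losev and B. Webster, On uniqueness of tensor products of irreducible categorifications, \emph{Selecta Math.} \textbf{21} (2015), 345--377.

\bibitem[MM]{MM} V. Mazorchuk and V. Miemietz, Transitive 2-representations of finitary 2-categories, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 7623--7644.

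\bibitem[N]{N} M. Nazarov, Young's orthogonal form for Brauer's centralizer algebra, \emph{J. Algebra} \textbf{182} (1996), 664--693.

\bibitem[R]{R} R. Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.

\bibitem[RS]{RS} H. Rui and L. Song, Affine Brauer category and parabolic category $\mathcal O$ in types B, C, D, \emph{Math. Z.} \textbf{293} (2019), 503--550.

\bibitem[SW]{SW} A. Savage and B. Webster, Bubbles in the affine Brauer and Kauffman categories, preprint, 2024.

\end{thebibliography}

\end{document}
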